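\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lema}{Lemma}[section]
\newtheorem{prop}[lema]{Proposition}

\title{\textbf{Isochronous centers, polygons and resonance}
\footnotetext{{\it Mathematics Subject Classification.} 34C15; 34C11, 34C29.}
\footnotetext{{\it Key words and phrases}: Isochronous center, resonance, unbounded solution, averaging.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ortega and Rojas found a condition on a small periodic force under which every motion of an isochronous oscillator is unbounded. Their proof depends on the second theorem of Massera. We give a short and elementary proof that uses no fixed point theory. If a motion returned very close to an earlier state, its states at consecutive periods would determine a polygon inside which the averaged Hamiltonian has a maximum or a minimum, and the resonance condition forbids this. The same argument proves their theorem on the Pinney oscillator.
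\end{abstract}

\section{Introduction}

Let the oscillator
\begin{equation}\label{aut}
\ddot x+V'(x)=0
\end{equation}
be isochronous, with a single equilibrium at the origin and all solutions of period $2\pi$. Given a $2\pi$-periodic function $p$, the forced equation
\begin{equation}\label{per}
\ddot x+V'(x)=\eps p(t)
\end{equation}
is called resonant if it has no bounded solution. For $V(x)=\frac12n^2x^2$ and $\eps\neq0$ this happens exactly when the $n$-th Fourier coefficient of $p$ is not zero. For nonlinear oscillators, particular resonant forcings were found in \cite{Ortega} and \cite{BFS}. Unbounded motions of large amplitude were studied in \cite{AO,FF}.

A general criterion is due to Ortega and Rojas \cite{OR}. For $r\geq0$ let $\varphi(t,r)$ solve \eqref{aut} with $x(0)=r$, $\dot x(0)=0$, and let $\psi(t,r)$ solve
\[
\ddot y+V''(\varphi(t,r))y=0,\qquad y(0)=1,\quad\dot y(0)=i.
\]
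They proved that \eqref{per} is resonant for small $\eps\neq0$ if $V''$ is bounded and
\begin{equation}\label{rc}
\inf_{\theta\in\R,\ r\geq0}|\Phi_p(\theta,r)|>0,\qquad\text{where}\quad
\Phi_p(\theta,r)=\frac1{2\pi}\int_0^{2\pi}p(t-\theta)\psi(t,r)\,dt.
\end{equation}

Their proof, the only one we know of, has two steps. First, $2\pi$-periodic solutions are excluded by the Fredholm alternative and a passage to the limit. Then unboundedness follows from Massera's second theorem \cite{Massera}, which rests on Brouwer's theory of planar homeomorphisms without fixed points. A refinement of Massera's theorem \cite{Book} is needed to see that the solutions tend to infinity. A later variant for bounded period annuli \cite{Rojas} follows the same plan with a fixed point theorem of Montgomery.

The purpose of this note is to prove the theorem directly. By variation of constants, the initial state $w$ of the free motion that osculates a forced one moves in each period by about $i\eps\nabla H(w)$. Here $H$ is the integral of $p$ against the free motion, and \eqref{rc} keeps $\nabla H$ away from zero. A close return would produce a polygon with $\nabla H$ pointing inwards along the whole boundary, or outwards along the whole boundary. Then $H$ would have an interior extremum, which is impossible. The only fact of plane topology that we use is that a simple polygon has an inside.

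The argument also settles a delicate point. The passage to the limit in \cite[Section~5.1]{OR} involves differences $V''(X_n+y_n)-V''(X_n)$, where $y_n\to0$ and the free solutions $X_n$ may have unbounded amplitudes. These differences tend to zero if $V''$ is uniformly continuous, but the hypotheses do not imply this property. Lemma~\ref{uc} below requires only that $V''$ be continuous and bounded.

Several ingredients are borrowed. Variation of constants and averaging are classical. Joining the points of an orbit by segments and extracting a simple loop is an idea of Bonatti \cite{Bonatti}, who used it to find fixed points of diffeomorphisms $C^1$-close to the identity; see also \cite{FRV}. Lemma~\ref{polygon} is the case of gradient fields and polygons in Poincar\'e's principle that a cycle without contact surrounds an equilibrium.

The results are stated in Section~\ref{sec:results}. Sections~\ref{sec:polygons} and~\ref{sec:resonance} contain the whole proof of the main theorem. Section~\ref{sec:pinney} applies the method to an oscillator with a singularity. The Appendix gives an isochronous potential whose second derivative is bounded but not uniformly continuous.

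\section{Statement of the main results}\label{sec:results}

We write $p\in L^1(\T)$ if $p$ is real, $2\pi$-periodic and locally integrable, and we put $\|p\|=\int_0^{2\pi}|p|$. Solutions of \eqref{per} are taken in the sense of Carath\'eodory.

\begin{thmx}\label{main}
Let $V\in C^2(\R)$ satisfy $V(0)=0$ and $xV'(x)>0$ for $x\neq0$. Suppose that $V''$ is bounded, that all solutions of \eqref{aut} are $2\pi$-periodic, and that $p\in L^1(\T)$ satisfies \eqref{rc}. Then there are $\eps_0,\kappa>0$ such that, for $0<|\eps|<\eps_0$, every solution of \eqref{per} is defined on $\R$ and satisfies
\[
\lim_{|t|\to\infty}\bigl(|x(t)|+|\dot x(t)|\bigr)=+\infty.
\]
Moreover, the points $(x(2\pi n),\dot x(2\pi n))$, $n\in\Z$, are at mutual distance at least $\kappa|\eps|$.
\end{thmx}

This is the main theorem of \cite{OR}, with the stronger notion of resonance considered there. The last assertion is an addition. The proof is completed in Section~\ref{sec:main}.

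The second resonance theorem of \cite{OR} concerns the potential
\begin{equation}\label{pin}
V(x)=\frac18\Bigl(x+1-\frac1{x+1}\Bigr)^2,\qquad x>-1.
\end{equation}
It was obtained there from an asymptotic study of the action-angle variables, which we shall not need.

\begin{thmx}\label{thm:pinney}
Let $V$ be given by \eqref{pin} and let $p\in L^1(\T)$ satisfy \eqref{rc}. For small $\eps\neq0$, every solution of \eqref{per} is defined on $\R$ and unbounded, and its energy $\frac12\dot x^2+V(x)$ tends to infinity as $|t|\to\infty$.
\end{thmx}

\section{Polygons and escape to infinity}\label{sec:polygons}

We identify $\R^2$ with $\C$, so that $\nabla=\partial_1+i\partial_2$, and we denote the Euclidean product by $\langle\cdot,\cdot\rangle$. An oriented segment $[a,b]$ is \emph{admissible} for a real function $H\in C^1(\C)$ if
\[
\langle b-a,\,i\nabla H(z)\rangle>0\quad\text{for all }z\in[a,b].
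\]
Equivalently, $a\neq b$ and $\nabla H$ points strictly to the right of the segment at each of its points.

\begin{lema}\label{polygon}
If all the edges of some closed polygonal path are admissible for $H$, then $H$ has a critical point.
\end{lema}

\begin{proof}
Take such a path $a_0,a_1,\dots,a_m=a_0$ with $m$ minimal. Admissible segments with a common point cannot have opposite directions. Hence $m\geq3$, and consecutive edges meet only at their common vertex. If two non-consecutive edges $[a_j,a_{j+1}]$ and $[a_k,a_{k+1}]$, $j<k$, met at a point $z$, then $z,a_{j+1},\dots,a_k,z$, with degenerate edges deleted, would be such a path with fewer edges. So the path is simple. It bounds a compact region $D$ lying on the same side of all its edges.

Therefore one of the fields $\pm\nabla H$ points strictly to the inner side of every edge. It points into $D$ at each boundary point, including the vertices, where it is on the inner side of both edges. If this field is $\nabla H$, the maximum of $H$ on $D$ is attained in the interior. If it is $-\nabla H$, the same holds for the minimum.
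\end{proof}

Now let $X:\R\times\C\to\R$ be a $C^1$ function, $2\pi$-periodic in $t$, whose gradient $\Psi(t,z)=\nabla_zX(t,z)$ satisfies $|\Psi|\leq M$. Given $p\in L^1(\T)$, consider the equation
\begin{equation}\label{slow}
\dot w=i\eps p(t)\Psi(t,w)
\end{equation}
and the function
\[
H(z)=\int_0^{2\pi}p(t)X(t,z)\,dt,\qquad\text{for which}\quad\nabla H(z)=\int_0^{2\pi}p(t)\Psi(t,z)\,dt.
\]

\begin{prop}\label{escape}
Assume that
\begin{itemize}
\item[$(a)$] $c:=\inf_{\C}|\nabla H|>0$,
\item[$(b)$] $\displaystyle\omega(\delta):=\sup_{z\in\C}\int_0^{2\pi}|p(t)|\max_{|\zeta-z|\leq\delta}|\Psi(t,\zeta)-\Psi(t,z)|\,dt\to0$ as $\delta\to0$.
\end{itemize}
Then, for small $\eps\neq0$ and every solution $w:\R\to\C$ of \eqref{slow}, the points $w_n=w(2\pi n)$, $n\in\Z$, are at mutual distance at least $c|\eps|/2$, and $|w(t)|\to\infty$ as $|t|\to\infty$.
\end{prop}

\begin{proof}
Put $K=M\|p\|$, so that $c\leq K$, and let $\eps\neq0$ be so small that $\omega(3K|\eps|)\leq c/2$. From \eqref{slow},
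\begin{equation}\label{step}
|w(t)-w_n|\leq K|\eps|\quad\text{for }t\in[2\pi n,2\pi(n+1)].
\end{equation}
Hence, whenever $|z-w_n|\leq2K|\eps|$,
\[
|w_{n+1}-w_n-i\eps\nabla H(z)|=|\eps|\,\biggl|\int_{2\pi n}^{2\pi(n+1)}p(t)\bigl(\Psi(t,w(t))-\Psi(t,z)\bigr)dt\biggr|\leq\frac{c|\eps|}2.
\]
Let $b$ be any point with $|b-w_{n+1}|<c|\eps|/2$. The last estimate applies to every $z\in[w_n,b]$ and gives
\[
|b-w_n-i\eps\nabla H(z)|<c|\eps|\leq|i\eps\nabla H(z)|.
\]
Thus $[w_n,b]$ is admissible for $\eps H$.

If $|w_n-w_m|<c|\eps|/2$ for some $m<n$, it follows that all edges of the closed path $w_m,w_{m+1},\dots,w_{n-1},w_m$ are admissible for $\eps H$. By Lemma~\ref{polygon} this contradicts $(a)$, and the first assertion is proved. In particular a bounded set contains $w_n$ for only finitely many $n$. Together with \eqref{step}, this gives the second assertion.
\end{proof}

\section{Resonance of isochronous oscillators}\label{sec:resonance}

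In this section $V$ and $p$ satisfy the hypotheses of Theorem~\ref{main}.

\subsection{Variation of constants}\label{sec:variation}

Let $S_t(z)=(X(t,z),\dot X(t,z))$ be the flow of \eqref{aut}, so that $S_0(z)=z$. It is $C^1$ and $2\pi$-periodic in $t$, it fixes the origin, and $\det DS_t=1$ by Liouville's formula. Since $V''$ is bounded, Gronwall's lemma and periodicity give a constant $M$ with $\|DS_t(z)\|\leq M$ for all $t$ and $z$. As $S_t^{-1}=S_{-t}$,
\begin{equation}\label{bilip}
M^{-1}|z-\tilde z|\leq|S_t(z)-S_t(\tilde z)|\leq M|z-\tilde z|.
\end{equation}
The gradient $\Psi=\nabla_zX$ is the first row of $DS_t$. Thus $|\Psi|\leq M$, and $\Psi(\cdot,z)$ is the solution of
\[
\ddot y+V''(X(t,z))y=0,\qquad y(0)=1,\quad\dot y(0)=i.
\]
In particular $\Psi(t,r)=\psi(t,r)$ for real $r\geq0$.

The substitution $(x,\dot x)=S_t(w)$ turns \eqref{per} into $DS_t(w)\dot w=(0,\eps p(t))$. Since the determinant is one, this means that
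\[
\dot w=\eps p(t)\,(-\partial_2X,\partial_1X)(t,w),
\]
which is equation \eqref{slow}. The bound on $\Psi$ prevents blow-up, so all solutions are defined on $\R$.

\subsection{The linearized flow is uniformly continuous}

The idea of the next proof is that a linear equation $\ddot y+a(t)y=0$ is determined by any one of its non-trivial solutions.

\begin{lema}\label{uc}
If $z_n-\tilde z_n\to0$, then $\Psi(t,z_n)-\Psi(t,\tilde z_n)\to0$ uniformly in $t\in[0,2\pi]$.
\end{lema}

\begin{proof}
It is enough to prove this along a subsequence. For bounded $z_n$ it follows from the continuity of $\Psi$, so let $|z_n|\to\infty$. We may assume that the uniformly bounded functions $a_n=V''(X(\cdot,z_n))$ and $\tilde a_n=V''(X(\cdot,\tilde z_n))$ converge weakly in $L^2(0,2\pi)$, to $a$ and $\tilde a$. Solutions $y_n$ of $\ddot y+a_ny=0$ with bounded initial data are bounded in $C^2[0,2\pi]$, so a subsequence converges in $C^1$. Passing to the limit in $\dot y_n(t)=\dot y_n(0)-\int_0^ta_ny_n$, we see that the limit solves $\ddot y+ay=0$. The same holds for $\tilde a_n$ and $\tilde a$.

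Apply this to the solutions
\[
u_n=\dot X(\cdot,z_n)/|z_n|,\qquad\tilde u_n=\dot X(\cdot,\tilde z_n)/|z_n|,
\]
whose initial data are bounded because $|V'(x)|\leq|x|\sup|V''|$. By \eqref{bilip} they have a common limit $u$ along a subsequence. The function $V'(X(\cdot,z_n))$ has mean zero, so $X(\cdot,z_n)$ vanishes at some $t_n\in[0,2\pi]$. There $|u_n(t_n)|=|S_{t_n}(z_n)|/|z_n|\geq1/M$. Hence $u$ is a non-trivial solution of $\ddot y+ay=0$ and has finitely many zeros. From $au=-\ddot u=\tilde au$ we get $a=\tilde a$ almost everywhere. Along a further subsequence, $\Psi(\cdot,z_n)$ and $\Psi(\cdot,\tilde z_n)$ therefore both converge to the solution of $\ddot y+ay=0$, $y(0)=1$, $\dot y(0)=i$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}\label{sec:main}

We apply Proposition~\ref{escape}. Condition $(b)$ follows from Lemma~\ref{uc}. To check $(a)$, fix $z\in\C$. At a maximum of $X(\cdot,z)$ we have $\dot X=0$ and $V'(X)\geq0$, so $z=S_\theta(r)$ for some $\theta\in\R$ and $r\geq0$. By periodicity, for all $\zeta\in\C$,
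\[
H(S_\theta(\zeta))=\int_0^{2\pi}p(t)X(t+\theta,\zeta)\,dt=\int_0^{2\pi}p(t-\theta)X(t,\zeta)\,dt.
\]
Taking the gradient at $\zeta=r$ gives $DS_\theta(r)^{T}\nabla H(z)=2\pi\Phi_p(\theta,r)$. Hence $M|\nabla H(z)|\geq2\pi\inf|\Phi_p|>0$.

Finally, $|(x(t),\dot x(t))|\geq|w(t)|/M$ by \eqref{bilip}, and $(x(2\pi n),\dot x(2\pi n))=w(2\pi n)$. The theorem follows, with $\kappa=\pi M^{-1}\inf|\Phi_p|$.\qed

\section{Resonance of the Pinney oscillator}\label{sec:pinney}

We now prove Theorem~\ref{thm:pinney}. For the potential \eqref{pin} the free solutions are explicit \cite{Pinney}:
\begin{equation}\label{explicit}
(\varphi(t,r)+1)^2=(1+r)^2\cos^2(t/2)+(1+r)^{-2}\sin^2(t/2).
\end{equation}
For $r>0$ they have minimal period $2\pi$, and $\psi=\partial_r\varphi-i\dot\varphi/V'(r)$. We label them by
\[
X(t,z)=|g(t,z)|-1,\qquad g(t,z)=\sqrt{1+|z|^2}+ze^{-it}.
\]
The function $X$ is smooth because $g$ never vanishes. For $z=se^{i\theta}$, formula \eqref{explicit} gives
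\[
X(t,z)=\varphi(t-\theta,r),\qquad r=r(s)=s+\sqrt{1+s^2}-1,\qquad V(r)=\tfrac12s^2.
\]
Hence $S_t=(X,\dot X)$ maps $\C$ bijectively onto the half-plane $x>-1$, taking the circle $|z|=s$ to the orbit of energy $s^2/2$. Its Jacobian with respect to $(s,\theta)$ is $V'(X)\partial_sX+\dot X\partial_s\dot X=\partial_s(s^2/2)=s$, and so $\det DS_t=1$. As in Section~\ref{sec:variation}, the substitution $(x,\dot x)=S_t(w)$ turns \eqref{per} into \eqref{slow}. Now
\[
\Psi(t,z)=\nu e^{it}+\frac{z\,\Re\nu}{\sqrt{1+|z|^2}},\qquad\nu=\frac{g(t,z)}{|g(t,z)|}.
\]
Thus $|\Psi|\leq2$ and all solutions are global. We check the two conditions of Proposition~\ref{escape}.

\smallskip
$(a)$ Computing the gradient in polar coordinates and using $V'(r)r'=s$, we find for $s>0$ that
\[
\Psi(t,z)=e^{i\theta}\Bigl(r'\,\Re\psi(t-\theta,r)+\frac i{r'}\,\Im\psi(t-\theta,r)\Bigr).
\]
Since $1\leq r'\leq2$, it follows that $|\nabla H(z)|\geq\pi|\Phi_p(-\theta,r)|\geq\pi\inf|\Phi_p|$. The bound extends to $z=0$ by continuity.

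\smallskip
$(b)$ The function $g$ is $2$-Lipschitz in $z$, so $|\nu(t,\zeta)-\nu(t,z)|\leq4|\zeta-z|/|g(t,z)|$. Also, $z/\sqrt{1+|z|^2}$ is $1$-Lipschitz, and $|g(t,z)|\geq|\cos\frac{t-\theta}2|$ by \eqref{explicit}. Therefore
\[
|\Psi(t,\zeta)-\Psi(t,z)|\leq\frac{9|\zeta-z|}{|\cos\frac{t-\theta}2|}.
\]
The set of $t\in[0,2\pi]$ where the denominator is less than $\sqrt\delta$ has measure at most $2\pi\sqrt\delta$. On that set we use $|\Psi|\leq2$ instead, and obtain
\[
\omega(\delta)\leq9\sqrt\delta\,\|p\|+4\sup\Bigl\{\int_E|p|:E\subset[0,2\pi],\ |E|\leq2\pi\sqrt\delta\Bigr\}\to0.
\]

By Proposition~\ref{escape}, for small $\eps\neq0$ the energy $|w(t)|^2/2$ of every solution tends to infinity. Choose $t_n\in[2\pi n,2\pi(n+1)]$ with $w_ne^{-it_n}=|w_n|$. By \eqref{step} and $|\Psi|\leq2$,
\[
x(t_n)\geq X(t_n,w_n)-4|\eps|\|p\|\geq|w_n|-4|\eps|\|p\|\to+\infty\quad\text{as }|n|\to\infty,
\]
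so $x$ is unbounded.\qed

\section{Appendix: an example of an isochronous potential}

The following instance of Urabe's construction \cite{Urabe} shows that $V''$ need not be uniformly continuous in Theorem~\ref{main}. Let
\[
h(s)=\int_0^s\frac{\sin u^3}{u}\,du=\frac13\int_0^{s^3}\frac{\sin v}{v}\,dv.
\]
This function is smooth and odd, $|h|<2/3$, and $h(s)\to\pi/6$ as $s\to+\infty$. Hence $G(s)=s+\int_0^sh$ is a bi-Lipschitz diffeomorphism of $\R$. Define $V$ by $V(G(s))=s^2/2$. The orbit of \eqref{aut} with energy $\rho^2/2$ has period $\int_0^{2\pi}G'(\rho\cos\beta)\,d\beta=2\pi$, because $h$ is odd. Moreover,
\[
V''(G(s))=\frac{1+h(s)-\sin s^3}{(1+h(s))^3},
\]
so $V''$ is bounded and is not uniformly continuous.

\end{document}
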